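\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[linesnumbered,noend,boxed,noline]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\SetKwProg{Pro}{Procedure}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\pr}{\mathbb{P}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\reff}{Reff}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\hlift}{\mathsf{hlift}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
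\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\bm{L}}
\newcommand{\II}{\bm{I}}
\newcommand{\PP}{\bm{P}}
\newcommand{\QQ}{\bm{Q}}
\newcommand{\RR}{\bm{R}}
\newcommand{\MM}{\bm{M}}
\newcommand{\VV}{\bm{V}}
\newcommand{\WW}{\bm{W}}
\newcommand{\YY}{\bm{Y}}
\newcommand{\ZZ}{\bm{Z}}
\newcommand{\BB}{\bm{B}}
\newcommand{\Del}{\bm{\Delta}}
\newcommand{\PPi}{\bm{\Pi}}
\newcommand{\Sig}{\bm{\Sigma}}
\newcommand{\ee}{\bm{e}}
\newcommand{\bb}{\bm{b}}
\newcommand{\va}{\bm{a}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vq}{\bm{q}}
\newcommand{\rr}{\bm{r}}
\newcommand{\vs}{\bm{s}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\zz}{\bm{z}}
\newcommand{\vd}{\bm{\delta}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}

\title{Euclidean Sparsifiers for Directed Eulerian Graphs}
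\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral sparsifiers approximate a graph Laplacian in the energy norm. For that
guarantee the optimal size $O(n\eps^{-2})$ is now known both for undirected
graphs [Batson--Spielman--Srivastava, STOC '09] and for directed Eulerian graphs
[Peng--Sachdeva--Zhang--Zhao, 2026]. The guarantee does not give small relative
error in the Euclidean norm for matrix-vector products, for solutions of linear
systems, or for PageRank vectors, and it is lost when the Laplacian is squared.

We determine, up to a factor $n^{o(1)}$, how many edges are needed for the
guarantee $\|\LL_{\vec H}\xx-\LL_{\vec G}\xx\|_2\le\eps\|\LL_{\vec G}\xx\|_2$.
\begin{enumerate}
\item Every unweighted regular directed graph has a reweighted subgraph with
$n^{1+o(1)}\eps^{-2}$ edges that meets it for all $\xx$. For general Eulerian
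graphs with polynomially bounded weights, $n^{3/2+o(1)}\eps^{-1}$ edges suffice,
and $\Omega(n^{3/2}\eps^{-1})$ may be necessary.
\item Every Eulerian graph with polynomially bounded weights has a random
subgraph with $n^{1+o(1)}\eps^{-2}$ edges that meets it with high probability
for each fixed $\xx$.
\item For regular undirected graphs and $\beta>0$, the power $\LL^\beta$ always
has spectral sparsifiers of almost-linear size if and only if $\beta\le2$.
\end{enumerate}
The upper bounds rest on an inequality proved by an entropy argument. It says
that, on any such graph, the increments of a vector-valued function with small
Laplacian are on average close to subspaces of dimension $n^{o(1)}$, one for
each vertex.
\end{abstract}

\section{Introduction}

A sparsifier of a graph is a reweighted subgraph with few edges that can replace
the graph in later computations. For undirected graphs the standard requirement
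is spectral approximation~\cite{ST11}, that is,
$(1-\eps)\LL_G\preceq\LL_H\preceq(1+\eps)\LL_G$. Sampling edges by effective
resistance achieves it with $O(n\eps^{-2}\log n)$ edges~\cite{SS11}, and the
optimal size is $O(n\eps^{-2})$~\cite{BSS12}.

Cohen et al.~\cite{CKPPRSV17} extended this notion to directed Eulerian graphs,
as part of their algorithms for stationary distributions, hitting times and
personalized PageRank. With $G$ the symmetrization of $\vec G$, they require
\begin{equation}\label{eq:eulerian}
\norm{\LL_G^{+/2}(\LL_{\vec H}-\LL_{\vec G})\LL_G^{+/2}}\le\eps .
\end{equation}
Short cycle decompositions gave such Eulerian sparsifiers with
$O(n\eps^{-2}\log^4n)$ edges~\cite{CGPSSW18}. Sachdeva, Thudi and
Zhao~\cite{STZ24} lowered this bound by choosing correlated reweightings through
matrix discrepancy, and asked for the best possible size. After further progress
in~\cite{JSSTZ25}, Peng, Sachdeva, Zhang and Zhao~\cite{PSZZ26} showed that the
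answer is $O(n\eps^{-2})$.

With the size settled, it remains to understand how strong a guarantee a sparse
graph can give. Condition~\eqref{eq:eulerian} measures error in the energy norm
of the symmetrized graph. The objects one computes with a Laplacian are vectors,
such as $\LL\xx$, $\LL^+\bb$ or a PageRank vector, and the most direct way to
compare two vectors is by relative Euclidean error. This suggests the following
definition, which involves no symmetrization.

\begin{definition}\label{def:euclid}
An Eulerian graph $\vec H$ is an \emph{$\eps$-Euclidean approximation} of
$\vec G$ if, for all $\xx\in\R^V$,
\begin{equation}\label{eq:euclid}
\norm{\LL_{\vec H}\xx-\LL_{\vec G}\xx}_2\le\eps\norm{\LL_{\vec G}\xx}_2
\qquad\text{and}\qquad
\norm{\LL_{\vec H}^\top\xx-\LL_{\vec G}^\top\xx}_2\le\eps\norm{\LL_{\vec G}^\top\xx}_2 .
\end{equation}
\end{definition}

Such an $\vec H$ solves every Laplacian system of $\vec G$ with relative
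Euclidean error $\eps/(1-\eps)$. For regular graphs it also reproduces every
personalized PageRank vector with this error, for all seeds and restart
probabilities at once. For undirected graphs it satisfies
$\LL_H^2\approx\LL_G^2$, which implies $\LL_H\approx\LL_G$. These consequences
are proved in Corollary~\ref{cor:conseq}.

Spectral approximation is far from~\eqref{eq:euclid}. On an eigenvector with
eigenvalue $\lambda$, it only bounds the relative error by
$\eps\sqrt{\|\LL_G\|/\lambda}$, which can be polynomial in $n$. Sampling really
incurs an error of this kind. If we keep each edge of an unweighted undirected
graph independently with probability $p$ and weight $1/p$, then
$\E\|(\LL_H-\LL_G)\xx\|_2^2=2(1/p-1)\,\xx^\top\LL_G\xx$. For $\lambda\le1$, even
$p=1/2$ gives mean squared relative error at least $2$. So it is not clear that
any sparsification is possible, and we ask:
\begin{quote}
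How many edges are needed to approximate a Laplacian with relative error in the
Euclidean norm?
\end{quote}

We answer this question up to a factor $n^{o(1)}$. Throughout, weights are
polynomially bounded integers, and $n^{o(1)}$ stands for
$\exp(O(\sqrt{\log n\log\log n}))$.

\begin{theorem}[Informal]\label{thm:introall}
Every Eulerian graph $\vec G$ has a reweighted subgraph with the same weighted
degrees that satisfies both~\eqref{eq:eulerian} and~\eqref{eq:euclid}, and has
\begin{enumerate}
\item $n^{1+o(1)}\eps^{-2}$ edges if $\vec G$ is unweighted and regular;
\item $n^{1+o(1)}\kappa\eps^{-2}$ edges if $\vec G$ is unweighted and its degrees
are within a factor $\kappa$ of each other;
\item $n^{3/2+o(1)}\eps^{-1}$ edges in general.
\end{enumerate}
\end{theorem}

If the guarantee is needed for one vector at a time, almost-linear size is
possible for all graphs.

\begin{theorem}[Informal]\label{thm:introeach}
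Every Eulerian graph has a random reweighted subgraph with
$n^{1+o(1)}\eps^{-2}$ edges that satisfies~\eqref{eq:eulerian} with high
probability and, for each fixed $\xx$, satisfies~\eqref{eq:euclid} with high
probability.
\end{theorem}

Thus, after preprocessing, a Laplacian of any density can be applied to a vector
with small relative error in time almost linear in the number of
\emph{vertices}. This extends to diagonally dominant matrices
(Corollary~\ref{cor:rcdd}).

Our last result shows that the bounds are nearly tight, and that the square is
the highest power of the Laplacian that can be sparsified this far.

\begin{theorem}[Informal]\label{thm:introlower}
All three bounds in Theorem~\ref{thm:introall} are tight up to the factor
$n^{o(1)}$, and in the first this factor cannot be smaller than
$\Omega(\log n)$ for constant $\eps$. Moreover, for every $\beta>2$ there are a
constant $c>0$ and regular undirected graphs $G$ for which every reweighted
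subgraph with $\LL_H^\beta\approx\LL_G^\beta$ has $\Omega(n^{1+c})$ edges.
\end{theorem}

Two questions are left open. We do not know whether the factor $n^{o(1)}$ can be
made polylogarithmic. We also do not give a fast algorithm. The proofs are
constructive, in that the sparsifier is sampled using an expected polynomial
number of matrix operations and semidefinite programs, but we do not analyze
their bit complexity.

\subsection{Related works}

\paragraph{Sparsification.}
The closest results are those on Eulerian
sparsifiers~\cite{CKPPRSV17,CGPSSW18,STZ24,JSSTZ25,PSZZ26} and on the stronger
singular value sparsifiers~\cite{APPSV23,LWZ25,Ana26}. Both notions admit
$\widetilde O(n\eps^{-2})$ edges on all graphs with polynomially bounded weights.
By Theorem~\ref{thm:introlower}, neither implies~\eqref{eq:euclid}. We do not
improve the size bounds for these notions, and we are not aware of an earlier
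subquadratic bound for~\eqref{eq:euclid}, even on regular undirected graphs. To
obtain~\eqref{eq:eulerian} together with~\eqref{eq:euclid}, we use the idea
of~\cite{JSSTZ25} of preserving degrees inside clusters of small resistance
diameter. Guarantees for one vector at a time were introduced for quadratic
forms under the name of spectral sketches~\cite{ACKQWZ16,JS18,CGPSSW18}.

\paragraph{Preconditioning.}
Numerical analysis distinguishes between spectral equivalence and norm
equivalence of operators~\cite{FMP90}, and~\eqref{eq:euclid} is a $(1\pm\eps)$
form of the latter. Multigrid methods often drop matrix entries while preserving
the action on a few smooth test vectors~\cite{FS14}. Our construction can be
read as a worst-case version of this practice, in which the test vectors are
chosen separately for each row.

\paragraph{Entropy and harmonic functions.}
The entropy of a random walk limits the growth and the number of harmonic
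functions~\cite{KV83,BDKY15}. Under volume growth assumptions, comparing
successive scales bounds the dimension of spaces of harmonic
functions~\cite{CM97,Kle10}. These arguments inspired Section~\ref{sec:local}.
We make no geometric assumption there, and use only that the walk has $n$ states.

\paragraph{Discrepancy theory.}
As in~\cite{STZ24}, we reweight edges in a correlated way that respects exact
linear constraints. Since we can afford logarithmic losses, we do not need the
matrix Spencer machinery of~\cite{BJM23,AS26}. Our rounding procedure is the
sub-isotropic walk of Bansal and Garg~\cite{BG17} and Bansal~\cite{Ban19}. We
analyze it with a matrix version of Bansal's potential; see~\cite{HO14} for an
earlier use of matrix potentials in dependent rounding.

\subsection{Technical overview}

Consider a cycle of $\ell$ large groups of vertices, with consecutive groups
completely joined, and scale the degrees to $1$. A slowly varying function $\xx$
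has increments of order $1/\ell$ across edges, while $\LL\xx$ has order
$1/\ell^2$. The increments at a vertex cancel almost exactly, and sampling
destroys the cancellation. In this example the remedy is clear: we preserve, at
every vertex, the total weight towards each of the two neighbouring groups. In a
grid of groups we would preserve the drift in every coordinate direction.

For a general graph we need a substitute for these coordinate directions. We
show that for every function $f$ from the vertices to a Euclidean space, there
are subspaces $\cW_u$ of dimension $n^{o(1)}$ such that
\begin{equation}\label{eq:overview}
\sum_{e=(u,v)}w_e\dist\big(f(v)-f(u),\cW_u\big)\le n^{o(1)}\sum_u\norm{(\LL f)(u)} .
\end{equation}
Without the subspaces this fails by a polynomial factor, as the cycle shows.

To see why~\eqref{eq:overview} holds, suppose that $f$ is nearly a martingale
along the random walk, and that its increments are far from every
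$K$-dimensional subspace. Then $K$ consecutive increments point in nearly
orthogonal random directions, each of which is still reflected in the value of
$f$ at the endpoint. The endpoint carries only $\log n$ bits, so it can be
aligned with only $O(\log n)$ of these directions. Hence the displacement after
$K$ steps is $\Omega(K/\log n)$ times the length of a step, rather than
$\sqrt K$ times. The displacement is bounded, and repeating the argument at the
time scales $K,K^2,\dots$ gives~\eqref{eq:overview}.

We apply~\eqref{eq:overview} to the rows of $\LL^+$, and impose $n^{o(1)}$
linear constraints per vertex that cancel the part of the error lying in
$\cW_u$. What remains has to be small in the two senses required by a matrix
Bernstein inequality. The variance on the input side can be made small on every
graph, by applying~\eqref{eq:overview} to $O(\log n)$ projections of $\LL^+$.
This already gives Theorem~\ref{thm:introeach}. The variance on the output side
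is a separate quantity for each vertex. It accounts for the dependence on
$\kappa$ and for the exponent $3/2$ in Theorem~\ref{thm:introall}.

\section{Preliminaries}

\paragraph{General notation.}
We write $\log$ for the logarithm in base $2$ and $\ln$ for the natural
logarithm, and we assume that $n$ exceeds a suitable constant. ``With high
probability'' means with probability at least $1-n^{-c}$, where the constant $c$
may be chosen freely at the expense of other constants.

\paragraph{Linear algebra.}
The symbol $\norm{\cdot}$ denotes the Euclidean norm of a vector and the operator
norm of a matrix. The Frobenius and nuclear norms are $\norm{\cdot}_F$ and
$\norm{\cdot}_*$. We write $\MM^+$ for the pseudoinverse, $\diag(\MM)$ for the
diagonal part, and $\preceq$ for the Loewner order. The Hermitian lift
$\hlift(\ZZ)=\left[\begin{smallmatrix}0&\ZZ\\\ZZ^\top&0\end{smallmatrix}\right]$
has largest eigenvalue $\norm{\ZZ}$, and its square is block diagonal with
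blocks $\ZZ\ZZ^\top$ and $\ZZ^\top\ZZ$. We use two standard
inequalities~\cite{Bha97}.

\begin{fact}\label{fact:matrix}
For symmetric $\MM,\YY$ we have $\tr e^{\MM+\YY}\le\tr(e^{\MM}e^{\YY})$
(Golden--Thompson). If $0\preceq\MM\preceq\YY$ and $0<\alpha\le1$, then
$\MM^\alpha\preceq\YY^\alpha$ (L\"owner--Heinz).
\end{fact}

\begin{fact}\label{fact:cov}
If a random vector $\vd$ has $\E\vd\vd^\top=\Sig\preceq2\diag(\Sig)$, then for
any matrices $\BB_e$,
\[
\E\Big(\sum_e\delta_e\BB_e\Big)^{\!\top}\Big(\sum_e\delta_e\BB_e\Big)
\preceq2\sum_e\Sigma_{ee}\BB_e^\top\BB_e .
\]
\end{fact}
\begin{proof}
For any $\yy$, the Gram matrix of the vectors $\BB_e\yy$ is positive
semidefinite. Its inner product with $2\diag(\Sig)-\Sig$ is therefore
nonnegative.
\end{proof}

\paragraph{Graphs and Laplacians.}
A graph $\vec G=(V,E,w)$ has $n$ vertices, $m$ directed edges, and no loops or
parallel edges. An undirected edge is treated as two opposite directed edges. As
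in~\cite{STZ24}, input graphs are strongly connected and have positive integer
weights bounded by $n^{O(1)}$. The graph is Eulerian if every vertex $u$ has the
same weighted in-degree and out-degree $d_u$. For $e=(u,v)$ let
$\bb_e=\ee_u-\ee_v$. We use the convention
\[
\LL=\LL_{\vec G}=\sum_{e=(u,v)}w_e\ee_u\bb_e^\top,
\qquad\text{so that}\qquad
(\LL f)(u)=\sum_{e=(u,v)}w_e\big(f(u)-f(v)\big),
\]
and we use the second formula for vector-valued $f$ as well. This is the
transpose of the convention in~\cite{STZ24}, which does not matter because our
guarantees are invariant under transposition.

For Eulerian $\vec G$, the reversed graph $\rev(\vec G)$ has Laplacian
$\LL^\top$. The kernels of $\LL$ and $\LL^\top$ are both spanned by $\one$, so
$\LL\LL^+=\LL^+\LL=\II-\one\one^\top/n$. The symmetrization $G$ has Laplacian
$\LL_G=\frac12(\LL+\LL^\top)=\frac12\sum_ew_e\bb_e\bb_e^\top$. The effective
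resistance $\reff(u,v)=\|\LL_G^{+/2}(\ee_u-\ee_v)\|^2$ is a metric, and
$\sum_ew_e\reff(e)=2(n-1)$.

A vector $\vs\in[-1,\infty)^E$ defines a reweighted subgraph $\vec H$ with
weights $w_e(1+s_e)$, and
\[
\LL_{\vec H}-\LL=\Del(\vs):=\sum_{e=(u,v)}s_ew_e\ee_u\bb_e^\top .
\]
Always $\Del(\vs)\one=0$. If $\vs$ preserves all weighted in-degrees and
out-degrees, then
\begin{equation}\label{eq:transpose}
\Del(\vs)^\top=-\sum_{e=(u,v)}s_ew_e\ee_v\ee_u^\top
=\sum_{e=(u,v)}s_ew_e\ee_v(\ee_v-\ee_u)^\top ,
\end{equation}
which is the matrix $\Del(\vs)$ of the graph $\rev(\vec G)$. In this
case~\eqref{eq:euclid} holds for all $\xx$ if and only if
$\|\Del(\vs)\LL^+\|\le\eps$ and $\|\Del(\vs)^\top(\LL^\top)^+\|\le\eps$.

We also need random partitions of metric spaces.

\begin{lemma}[\cite{Bar96}]\label{lem:bartal}
For every metric $\rho$ on $n$ points and every $r>0$, there is a random
partition into parts of diameter at most $r$ that separates each pair $u,v$ with
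probability $O(\log n)\rho(u,v)/r$.
\end{lemma}

\section{Local low-rank structure via entropy}\label{sec:local}

This section proves~\eqref{eq:overview}. Let $\cH$ be a finite-dimensional
Euclidean space. We begin with a duality statement: a random vector is either
close to a low-dimensional subspace, or correlated with a bounded vector that is
spread over many directions. The norm in the proof is familiar from robust
principal component analysis~\cite{XCS10}.

\begin{lemma}\label{lem:dual}
Let $\xi$ be an $\cH$-valued random vector on a finite probability space, and
let $K\ge1$ be an integer. There are a subspace $\cT$ of dimension at most $K$
and a random vector $\theta$ on the same probability space such that
\[
\norm{\theta}\le1,\qquad \E\theta\theta^\top\preceq\II/K,\qquad
\E\dist(\xi,\cT)\le\E\ip{\theta}{\xi}.
\]
\end{lemma}
\begin{proof}
Let the outcomes have probabilities $p_i>0$. For a random vector $\eta$, let
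$\MM(\eta)$ be the matrix with columns $\sqrt{p_i}\,\eta_i$. Define the norm
\[
\nu(\xi)=\min_{\xi=\eta'+\eta}\ \E\norm{\eta'}+K^{-1/2}\norm{\MM(\eta)}_* .
\]
The dual of an infimal convolution of two norms is the maximum of their duals.
Under the pairing $\E\ip{\theta}{\xi}$, the dual of $\nu$ is therefore
$\max\{\max_i\|\theta_i\|,\sqrt K\|\MM(\theta)\|\}$. Since
$\MM(\theta)\MM(\theta)^\top=\E\theta\theta^\top$, some $\theta$ has the first
two properties and satisfies $\E\ip{\theta}{\xi}=\nu(\xi)$.

Take an optimal decomposition $\xi=\eta'+\eta$. Let
$\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $\MM(\eta)$, and let
$\cT$ be spanned by its top $K$ left singular vectors. Then
\[
\big(\E\dist(\eta,\cT)\big)^2\le\sum_{j>K}\sigma_j^2
\le\sigma_{K+1}\norm{\MM(\eta)}_*\le\norm{\MM(\eta)}_*^2/K .
\]
Hence $\E\dist(\xi,\cT)\le\E\|\eta'\|+\E\dist(\eta,\cT)\le\nu(\xi)$.
\end{proof}

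Now fix $f:V\to\cH$, and let $R=\max_{u,v}\|f(u)-f(v)\|$. For a doubly
stochastic matrix $\PP$ and a family of subspaces $\cW=(\cW_u)_{u\in V}$, define
\[
\cost(\PP,\cW)=\frac1n\sum_{u,v}P_{uv}\dist\big(f(v)-f(u),\cW_u\big),
\qquad
\zeta(\PP)=\frac1n\sum_u\norm{f(u)-(\PP f)(u)} .
\]
Algorithm~\ref{alg:refine} turns a family that is good for $K$ steps of the walk
into a family that is good for one step.

\begin{algorithm}[t]
\caption{Passing from $K$ steps to one step}\label{alg:refine}
\Pro{\textnormal{\textsc{Refine}}$(\PP,f,\cW,K)$}{
For each $a\in V$, let $g_a$ be the projection of $f$ onto $\cW_a^\perp$.\;
\For{each pair $a,u\in V$}{
Apply Lemma~\ref{lem:dual} to $\xi=g_a(v)-g_a(u)$, where $v$ is drawn from row
$u$ of $\PP$, to get a subspace $\cT_{a,u}$ and vectors $\theta_{a,u}(v)$.\;
}
\For{each $u\in V$}{
Let $\cW'_u$ be the subspace among $\{\cW_a+\cT_{a,u}\}_{a\in V}$ that minimizes
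$c(u)=\sum_vP_{uv}\dist(f(v)-f(u),\cW'_u)$.\;
}
\Return{$\cW'$.}\;
}
\end{algorithm}

\begin{lemma}\label{lem:scale}
If all $\cW_u$ have dimension at most $k$, then the subspaces $\cW'_u$ returned
by \textsc{Refine} have dimension at most $k+K$. For every $M\ge2$,
\[
\cost(\PP,\cW')\le\frac{3\ln M}{K}\cost(\PP^K,\cW)+K\zeta(\PP)+\frac{2nR}{MK}.
\]
\end{lemma}
\begin{proof}
The dimension bound is immediate. The vectors $f(v)-f(u)$ and $g_a(v)-g_a(u)$
differ by an element of $\cW_a$. So for all $a$ and $u$,
\begin{equation}\label{eq:witness}
c(u)\le\sum_vP_{uv}\dist\big(g_a(v)-g_a(u),\cT_{a,u}\big)
\le\sum_vP_{uv}\ip{\theta_{a,u}(v)}{g_a(v)-g_a(u)} .
\end{equation}

Let $X_0,\dots,X_K$ be the Markov chain with transition matrix $\PP$ and uniform
$X_0$. Every $X_i$ is then uniform. Write $\E_i$ for expectation conditioned on
$X_0,\dots,X_i$, and set
\[
\xi_i=g_{X_0}(X_i)-g_{X_0}(X_{i-1}),\qquad
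\theta_i=\theta_{X_0,X_{i-1}}(X_i)-\E\nolimits_{i-1}\theta_{X_0,X_{i-1}}(X_i).
\]
The $\theta_i$ are martingale differences with $\|\theta_i\|\le2$ and
$\E_{i-1}\theta_i\theta_i^\top\preceq\II/K$. The drift $\E_{i-1}\xi_i$ is a
projection of $(\PP f-f)(X_{i-1})$, so $\E\|\E_{i-1}\xi_i\|\le\zeta(\PP)$. Let
\[
\Theta=\sum_{i=1}^K\theta_i,\qquad Y=\sum_{i=1}^K\xi_i=g_{X_0}(X_K)-g_{X_0}(X_0).
\]
We estimate $\E\ip{\Theta}{Y}$ in two ways.

\emph{Lower bound.} For $j<i$ we have $\E\ip{\theta_i}{\xi_j}=0$. For $j>i$,
conditioning on the first $j-1$ steps gives
$\E\ip{\theta_i}{\xi_j}\ge-2\zeta(\PP)$. For $j=i$, the vector subtracted in the
definition of $\theta_i$ has norm at most $1$, so~\eqref{eq:witness} gives
\[
\E\ip{\theta_i}{\xi_i}\ge\E c(X_{i-1})-\zeta(\PP)=\cost(\PP,\cW')-\zeta(\PP).
\]
Summing over $i$ and $j$,
\begin{equation}\label{eq:lowercorr}
\E\ip{\Theta}{Y}\ge K\cost(\PP,\cW')-K^2\zeta(\PP).
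\end{equation}

\emph{Upper bound.} Since $e^z\le1+z+z^2$ for $|z|\le1$, every fixed unit vector
$y$ satisfies
\[
\E\big[e^{\ip{y}{\Theta}/2}\mid X_0=a\big]\le\Big(1+\frac1{4K}\Big)^K\le e^{1/4}.
\]
Condition further on $X_K=b$, an event of conditional probability
$\pi_{ab}=(\PP^K)_{ab}>0$. This increases the expectation by a factor of at most
$1/\pi_{ab}$. Jensen's inequality now gives
\[
\E\big[\ip{y}{\Theta}\mid X_0=a,X_K=b\big]\le\tfrac12+2\ln(1/\pi_{ab}).
\]
Under this conditioning $Y$ is a fixed vector $Y_{ab}$, whose norm is
$\dist(f(b)-f(a),\cW_a)\le R$. Take $y$ in the direction of $Y_{ab}$, and use
$\pi\ln(1/\pi)\le\pi\ln M+1/M$. We obtain
\[
\E\ip{\Theta}{Y}\le\frac1n\sum_{a,b}\norm{Y_{ab}}
\Big(\frac{\pi_{ab}}2+2\pi_{ab}\ln M+\frac2M\Big)
\le3\ln M\cdot\cost(\PP^K,\cW)+\frac{2nR}M .
\]
Comparing with~\eqref{eq:lowercorr} proves the lemma.
\end{proof}

Applying the lemma at every time scale gives the main inequality.

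\begin{theorem}\label{thm:local}
There is a number $\Lambda=\exp(O(\sqrt{\log n\log\log n}))$, with
$\Lambda\ge\log n$, for which the following holds. For every Eulerian graph
$\vec G$ with polynomially bounded weights and every $f:V\to\cH$, there are
subspaces $\cW_u\subseteq\cH$ of dimension at most $\Lambda$ such that
\[
\sum_{e=(u,v)}w_e\dist\big(f(v)-f(u),\cW_u\big)\le\Lambda\sum_u\norm{(\LL f)(u)} .
\]
\end{theorem}
\begin{proof}
Let $d=\max_ud_u$ and $\PP=\II-\LL/d$, which is doubly stochastic. Write
$\zeta=\zeta(\PP)$. After division by $nd$, the claim reads
$\cost(\PP,\cW)\le\Lambda\zeta$.

We first bound $R$. Any two vertices are joined by a path with fewer than $n$
edges, each of weight at least $1$. Also $\sum_u(\LL f)(u)=0$, since the graph
is Eulerian. So for any vertex $u_0$,
\[
R^2\le n\sum_{e=(u,v)}w_e\norm{f(u)-f(v)}^2
=2n\sum_u\ip{f(u)-f(u_0)}{(\LL f)(u)}\le2nR\cdot nd\zeta .
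\]
Thus $R\le\tau\zeta$, where $\tau=2n^2d=n^{O(1)}$. Choose
\[
M=2n\tau,\qquad\gamma=3\ln M,\qquad
K=\big\lceil e^{\sqrt{\ln\tau\ln\gamma}}\,\big\rceil,\qquad
J=\lceil\ln\tau/\ln K\rceil .
\]
Let $\cW^{J}$ be the family of zero subspaces. For $j=J-1,\dots,0$, let
$\cW^j=\textsc{Refine}(\PP^{K^j},f,\cW^{j+1},K)$. Put
$c_j=K^{-j}\cost(\PP^{K^j},\cW^j)$. Then $c_J\le R/K^J\le\zeta$.

The identity $\II-\PP^i=(\II+\PP+\dots+\PP^{i-1})(\II-\PP)$ and double
stochasticity give $\zeta(\PP^i)\le i\zeta$. Moreover $2nR/M\le\zeta$. Hence
Lemma~\ref{lem:scale} yields
\[
c_j\le\gamma c_{j+1}+(K+1)\zeta,
\qquad\text{and so}\qquad
c_0\le(K+2)\gamma^J\zeta .
\]
The subspaces $\cW^0_u$ have dimension at most $JK$. Finally
$\gamma=O(\log n)$ and $\gamma^J\le\gamma e^{\sqrt{\ln\tau\ln\gamma}}$, so both
$JK$ and $(K+2)\gamma^J$ are $\exp(O(\sqrt{\log n\log\log n}))$.
\end{proof}

\section{Rounding under linear constraints}\label{sec:round}

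We need a form of edge sampling that obeys linear constraints exactly and
concentrates like independent sampling. On the constraint subspace, the error
matrix can be written as a sum over edges in many ways. It will be important
that the two matrix variances may be bounded through different representations.

\begin{definition}\label{def:control}
Let $\ZZ:\R^E\to\R^{n_1\times n_2}$ be linear, and let $\cS\subseteq\R^E$ be a
subspace. A vector $\vq\in\R^E_{\ge0}$ \emph{controls $\ZZ$ on $\cS$} if there
are matrices $\RR_e$ such that
\[
\ZZ(\vs)=\sum_es_e\RR_e\ \text{ for all }\vs\in\cS,\qquad
\norm{\RR_e}\le q_e,\qquad
\sum_e\frac{\RR_e^\top\RR_e}{q_e}\preceq\II .
\]
Here and below, terms of the form $0/0$ are read as zero.
\end{definition}

Control is retained when $\vq$ is increased or $\cS$ is made smaller. The next
lemma, a form of a result of~\cite{BG17}, supplies the steps of the rounding
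walk.

\begin{lemma}\label{lem:subiso}
Let $F$ be a nonempty finite set, and let $\cT\subseteq\R^F$ have dimension at
least $|F|/2$. There is a nonzero $\Sig\succeq0$ with image in $\cT$ such that
$\Sig\preceq2\diag(\Sig)$.
\end{lemma}
\begin{proof}
Let $\YY\succ0$. The matrix $\diag(\YY)^{-1/2}\YY\diag(\YY)^{-1/2}$ has trace
$|F|$, so fewer than $|F|/2$ of its eigenvalues exceed $2$. Hence $\cT$ contains
a unit vector $\yy$ with $\yy^\top\YY\yy\le2\yy^\top\diag(\YY)\yy$. For
$\Sig=\yy\yy^\top$ this says that $\ip{\YY}{2\diag(\Sig)-\Sig}\ge0$. By
compactness such a $\Sig$ exists for every $\YY\succeq0$. Now apply the minimax
theorem to positive semidefinite matrices $\YY$ and $\Sig$ of trace one, with
the image of $\Sig$ in $\cT$.
\end{proof}

\begin{algorithm}[t]
\caption{Sampling inside a subspace $\cS$ of codimension $N$}\label{alg:round}
\Pro{\textnormal{\textsc{Round}}$(\cS,\vq,t)$}{
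Set $p_e=\min\{1,tq_e\}$ and $\xx\gets\vp$. Write $F=\{e:0<x_e<1\}$ throughout.\;
\While{$|F|>2N+2$}{
Let $\cT=\{\vd\in\R^F:(\delta_e/p_e)_e\in\cS,\ \sum_e\delta_e=0\}$, and take
$\Sig$ from Lemma~\ref{lem:subiso}.\;
Write $\Sig=\sum_j\omega_j\vg_j\vg_j^\top$ with $\omega_j>0$, $\vg_j\in\cT$ and
$\|\vg_j\|_1=1$.\;
Let $h_j$ be the largest $h\le1$ with $\xx\pm h\vg_j\in[0,1]^E$.\;
Pick $j$ with probability proportional to $\omega_j/h_j^2$, and set
$\xx\gets\xx\pm h_j\vg_j$ with a uniformly random sign.\;
}
\Return{$\vs$, where $s_e=x_e/p_e-1$.}\;
}
\end{algorithm}

\begin{lemma}\label{lem:round}
Let $\cS$ have codimension $N$, let $\vq$ have positive entries, and let $t>0$.
Then \textsc{Round} stops after at most $m^2+2m$ steps in expectation. It
returns $\vs\in\cS\cap[-1,\infty)^E$ with
\[
|\{e:s_e\ne-1\}|\le\sum_e\min\{1,tq_e\}+2N+2 .
\]
If $\vq$ controls both $\ZZ$ and $\ZZ^\top$ on $\cS$, then for $0<\eps\le1$,
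\[
\pr\big[\norm{\ZZ(\vs)}\ge\eps\big]\le(n_1+n_2)\,e^{-\eps^2t/48}.
\]
\end{lemma}
\begin{proof}
Inside the loop $\dim\cT\ge|F|-N-1\ge|F|/2$, so $\Sig$ exists. If the chosen $j$
has $h_j=1$, then $\|\xx\|^2$ increases by $\|\vg_j\|^2\ge1/m$ in expectation.
Otherwise a new coordinate reaches $0$ or $1$ with probability at least $1/2$.
So $m\|\xx\|^2+2(m-|F|)$ increases by at least $1$ in expectation at each step,
which bounds the number of steps. The sum $\sum_ex_e$ never changes. At the end,
at most $\sum_ep_e$ coordinates equal $1$ and at most $2N+2$ are fractional.
This proves the first two claims.

Let $\RR_e$ and $\RR'_e$ be the matrices of Definition~\ref{def:control} for
$\ZZ$ and for $\ZZ^\top$. Coordinates with $p_e=1$ never move, so from now on
sums range over the edges with $p_e=tq_e<1$. Let $\VV_e$ be block diagonal with
blocks $p_e^{-2}\RR_e'^{\top}\RR'_e$ and $p_e^{-2}\RR_e^\top\RR_e$. Then
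\[
0\preceq\VV_e\preceq\II/t^2,\qquad\sum_ep_e\VV_e\preceq\II/t .
\]
Set $\lambda=\eps t/24$ and $\mu=12\lambda^2$, so that $\mu/t^2\le1/48$. With
$\vs$ computed from the current $\xx$, define
\[
\MM(\xx)=\lambda\hlift(\ZZ(\vs))+\mu\sum_ex_e(1-x_e)\VV_e .
\]
We claim that $\tr e^{\MM(\xx)}$ is a supermartingale.

Condition on the current $\xx$, and let $\vd$ be the next step. It has mean zero
and $\|\vd\|_1\le1$. Its covariance is a multiple of $\Sig$, so
Fact~\ref{fact:cov} applies to it. The change in $\MM$ is
$\YY=\YY_1+\YY_2-\YY_3$, where
\[
\YY_1=\lambda\hlift\big(\ZZ((\delta_e/p_e)_e)\big),\qquad
\YY_2=\mu\sum_e(1-2x_e)\delta_e\VV_e,\qquad
\YY_3=\mu\sum_e\delta_e^2\VV_e .
\]
We have $\|\YY_1\|\le\lambda/t$ and $\|\YY_2\|,\|\YY_3\|\le\mu/t^2$, so
$\|\YY\|\le1$. Let $\overline{\VV}=\sum_e\E[\delta_e^2]\VV_e$. Then
$\E\YY=-\mu\overline{\VV}$. Apply Fact~\ref{fact:cov} to $\YY_2$ and to each
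block of $\YY_1^2$, using $\RR'_e$ for the first block and $\RR_e$ for the
second. Together with $\YY_3^2\preceq\|\YY_3\|\YY_3$, this gives
\[
\E\YY_1^2\preceq2\lambda^2\overline{\VV},\qquad
\E\YY_2^2\preceq\frac{2\mu^2}{t^2}\overline{\VV},\qquad
\E\YY_3^2\preceq\frac{\mu^2}{t^2}\overline{\VV}.
\]
Since $\YY^2\preceq3(\YY_1^2+\YY_2^2+\YY_3^2)$, we get
$\E\YY^2\preceq(\frac12+\frac9{48})\mu\overline{\VV}\preceq-\E\YY$. Therefore
$\E e^{\YY}\preceq\II+\E\YY+\E\YY^2\preceq\II$, and the Golden--Thompson
inequality proves the claim.

Initially $\MM\preceq(\mu/t)\II$, and at all times
$\tr e^{\MM}\ge e^{\lambda\|\ZZ(\vs)\|}$. By optional stopping for nonnegative
supermartingales and Markov's inequality, the probability in question is at most
$(n_1+n_2)e^{\mu/t-\lambda\eps}=(n_1+n_2)e^{-\eps^2t/48}$.
\end{proof}

\section{Sparsification via local subspaces}\label{sec:sparsify}

Fix an Eulerian graph $\vec G$, and let $\Lambda$ be as in
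Theorem~\ref{thm:local}. Let $\phi(u)\in\R^V$ be row $u$ of $\LL^+$, written as
a column. For $e=(u,v)$ let $\va_e=w_e(\phi(u)-\phi(v))$. Then
\[
(\LL\phi)(u)=\ee_u-\one/n,\qquad
\ZZ_1(\vs):=\Del(\vs)\LL^+=\sum_{e=(u,v)}s_e\ee_u\va_e^\top .
\]
Call vectors $(\rr_e)_{e\in E}$ a \emph{$k$-residual} if, for every $u$, the
vectors $\va_e-\rr_e$ with $e$ leaving $u$ span a space of dimension at most
$k$. The equations $\sum_{e\text{ leaving }u}s_e(\va_e-\rr_e)=0$, for all $u$,
then define a subspace of codimension at most $kn$. On this subspace,
\begin{equation}\label{eq:residual}
\ZZ_1(\vs)=\sum_{e=(u,v)}s_e\ee_u\rr_e^\top .
\end{equation}

We first bound the variance on the input side. One application of
Theorem~\ref{thm:local} bounds only its trace. We pass to the operator norm by
repeatedly halving the dimension of the space on which the variance is large.

\begin{lemma}\label{lem:input}
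Let $\ell=\lfloor\log n\rfloor+1$. There are a subspace $\cS$ of codimension at
most $\ell\Lambda n$ and a vector $\vq$ with $\sum_eq_e\le2\ell\Lambda^2n$ such
that $\vq$ controls $\ZZ_1$ on $\cS$. In addition, for every $\xx$ with
$\|\LL\xx\|=1$, the vector $\vq$ controls the map $\vs\mapsto\Del(\vs)\xx$ and
its transpose on $\cS$.
\end{lemma}
\begin{proof}
We construct subspaces $\R^V=\cE_1\supseteq\cE_2\supseteq\cdots$. Suppose that
$\cE_j$ has dimension $n_j>0$, and let $\PPi_j$ be the orthogonal projection
onto it. The function $f=\PPi_j\phi$ takes values in $\cE_j$, and by
Cauchy--Schwarz,
\[
\sum_u\norm{(\LL f)(u)}\le\sqrt n\,\big\|\PPi_j(\II-\one\one^\top/n)\big\|_F\le\sqrt{nn_j}.
\]
Take the subspaces $\cW^j_u\subseteq\cE_j$ that Theorem~\ref{thm:local} gives
for $f$. For $e$ leaving $u$, let $\rr^j_e$ be the component of $\PPi_j\va_e$
orthogonal to $\cW^j_u$. Then $\sum_e\|\rr_e^j\|\le\Lambda\sqrt{nn_j}$. Define
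\[
q_e^j=2\Lambda\sqrt{n/n_j}\,\|\rr_e^j\|,\qquad
\MM_j=\sum_e\frac{\rr_e^j(\rr_e^j)^\top}{q_e^j}.
\]
We have $\sum_eq_e^j\le2\Lambda^2n$ and $\tr\MM_j\le n_j/2$. Let $\cE_{j+1}$ be
spanned by the eigenvectors of $\MM_j$ with eigenvalue greater than $1$. Then
$n_{j+1}\le n_j/2$, so the process reaches the zero space after at most $\ell$
rounds.

The projections $\QQ_j=\PPi_j-\PPi_{j+1}$ are mutually orthogonal and sum to
$\II$, and $\QQ_j\MM_j\QQ_j\preceq\QQ_j$. Set
\[
\rr_e=\sum_j\QQ_j\rr_e^j,\qquad q_e=\sum_jq_e^j .
\]
For $e$ leaving $u$, the vector $\va_e-\rr_e=\sum_j\QQ_j(\PPi_j\va_e-\rr_e^j)$
lies in $\sum_j\QQ_j\cW_u^j$. So $(\rr_e)$ is an $\ell\Lambda$-residual, and we
let $\cS$ be its subspace. Clearly $\|\rr_e\|\le q_e$. For every $\zz$,
Cauchy--Schwarz gives
\begin{equation}\label{eq:inputvar}
\sum_e\frac{\ip{\rr_e}{\zz}^2}{q_e}
\le\sum_j\sum_e\frac{\ip{\rr_e^j}{\QQ_j\zz}^2}{q_e^j}
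\le\sum_j\norm{\QQ_j\zz}^2=\norm{\zz}^2 .
\end{equation}
By~\eqref{eq:residual}, the matrices $\RR_e=\ee_u\rr_e^\top$ show that $\vq$
controls $\ZZ_1$.

Now let $\zz=\LL\xx$ be a unit vector. On $\cS$ we have
$\Del(\vs)\xx=\ZZ_1(\vs)\zz=\sum_es_e\ip{\rr_e}{\zz}\ee_u$. The $n\times1$
matrices $\RR_e=\ip{\rr_e}{\zz}\ee_u$ have norm at most $q_e$. Both
$\RR_e^\top\RR_e$ and $\RR_e\RR_e^\top$ are at most $\ip{\rr_e}{\zz}^2$ times
the identity. So~\eqref{eq:inputvar} proves the last claim.
\end{proof}

Next we bound the variance on the output side. Here it matters that a sampling
probability never needs to exceed $1$, so that a vertex with a large residual
can simply keep its edges.

\begin{lemma}\label{lem:output}
There are a subspace $\cS$ of codimension at most $(\Lambda+1)n$ and a vector
$\vq$ that controls $\ZZ_1^\top$ on $\cS$, such that for all $t>0$,
\[
\sum_e\min\{1,tq_e\}\le tn+\Lambda\sqrt t\,n^{3/2}.
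\]
If $\vec G$ is unweighted and all its degrees lie in $[D,\kappa D]$, where
$D=\min_ud_u$, then $\cS$ and $\vq$ can instead be chosen so that
\[
\sum_e\min\{1,tq_e\}\le3t\kappa n+3\Lambda\sqrt{t\kappa}\,n .
\]
\end{lemma}
\begin{proof}
Given any residual $(\rr_e)$, let $\rho_u=\sum_{e\text{ leaving }u}\|\rr_e\|$.
For $e$ leaving $u$, set $q_e=\max\{1,\rho_u\}\|\rr_e\|$. The matrices
$\RR_e=\rr_e\ee_u^\top$ have norm at most $q_e$, and
$\sum_e\RR_e^\top\RR_e/q_e$ is diagonal with entries
$\rho_u/\max\{1,\rho_u\}\le1$. So $\vq$ controls $\ZZ_1^\top$ on the subspace of
the residual. If $m_u$ edges leave $u$, then
\begin{equation}\label{eq:rowcount}
\sum_e\min\{1,tq_e\}\le tn+\sum_u\min\{m_u,t\rho_u^2\}.
\end{equation}

For a general graph, apply Theorem~\ref{thm:local} to $\phi$, and let $\rr_e$ be
the component of $\va_e$ orthogonal to $\cW_u$. This is a $\Lambda$-residual
with $\sum_u\rho_u\le\Lambda n$. The first bound follows from
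$\min\{m_u,t\rho_u^2\}\le\sqrt{tn}\,\rho_u$.

For an unweighted graph we treat the first step of the walk separately. Let
$\psi(u)=\phi(u)-\ee_u/d_u$. Then
\[
(\LL\psi)(u)=-\frac{\one}n+\sum_{v:(u,v)\in E}\frac{\ee_v}{d_v}.
\]
Each $v$ has $d_v$ in-neighbours. By Cauchy--Schwarz and $D\le n$,
\[
\sum_u\norm{(\LL\psi)(u)}\le\sqrt n+\Big(n\sum_v\frac1{d_v}\Big)^{1/2}\le\frac{2n}{\sqrt D}.
\]
Apply Theorem~\ref{thm:local} to $\psi$. For $e=(u,v)$, let $\rr'_e$ be the
component of $\psi(u)-\psi(v)$ orthogonal to $\cW_u$, and let
$\rr_e=\rr'_e-\ee_v/d_v$. Then $\va_e-\rr_e\in\cW_u+\R\ee_u$, so $(\rr_e)$ is a
$(\Lambda+1)$-residual. We have $\rho_u\le\alpha_u+\rho'_u$, where
\[
\alpha_u=\sum_{v:(u,v)\in E}\frac1{d_v},\qquad
\rho'_u=\sum_{e\text{ leaving }u}\norm{\rr'_e}.
\]
Here $\alpha_u\le\kappa$, $\sum_u\alpha_u=n$ and
$\sum_u\rho'_u\le2\Lambda n/\sqrt D$. Since $m_u\le\kappa D$,
\[
\min\{m_u,t\rho_u^2\}\le2t\alpha_u^2+\min\{m_u,2t\rho_u'^{\,2}\}
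\le2t\kappa\alpha_u+\sqrt{2t\kappa D}\,\rho'_u .
\]
Summing over $u$ and using~\eqref{eq:rowcount} gives the second bound.
\end{proof}

The last ingredient lets the same subgraph satisfy~\eqref{eq:eulerian}. It
follows the approach of~\cite{JSSTZ25}.

\begin{lemma}\label{lem:energy}
Let $\ZZ_2(\vs)=\LL_G^{+/2}\Del(\vs)\LL_G^{+/2}$. There are a subspace $\cS$ of
codimension $O(n\log n)$ and a vector $\vq$ with $\sum_eq_e=O(n\log^2n)$ that
controls $\ZZ_2$ and $\ZZ_2^\top$ on $\cS$. Every $\vs\in\cS$ preserves all
weighted in-degrees and out-degrees.
\end{lemma}
\begin{proof}
Resistances between distinct vertices lie between $n^{-O(1)}$ and $2n$. For each
of $O(\log n)$ consecutive powers of two $r$ covering this range, take a
partition of the resistance metric from Lemma~\ref{lem:bartal}. At the smallest
$r$ we use singletons, and at the largest we use a single part. Let the
\emph{scale} $r_e$ of an edge be the least $r$ at which its endpoints share a
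part, and call that part its \emph{cluster}. The endpoints are separated at
$r_e/2$, so $\E r_e=O(\log^2n)\reff(e)$. Fix partitions for which
$\sum_ew_er_e=O(n\log^2n)$, and set $q_e=2w_er_e$.

Let $\cS$ consist of the vectors $\vs$ that preserve every weighted in-degree
and out-degree within the edges of each scale. Then $\sum_es_ew_e\bb_e=0$ over
the edges with any given scale and cluster. Fix a vertex in each cluster, and
let $c(e)$ be the one in the cluster of $e$. On $\cS$ we get
$\ZZ_2(\vs)=\sum_es_e\RR_e$, where for $e=(u,v)$,
\[
\RR_e=w_e\LL_G^{+/2}(\ee_u-\ee_{c(e)})\bb_e^\top\LL_G^{+/2}.
\]
Both $\reff(u,c(e))$ and $\reff(e)$ are at most $r_e$. Hence $\|\RR_e\|\le q_e$
and
\[
\sum_e\frac{\RR_e^\top\RR_e}{q_e}\preceq
\sum_e\frac{w_e}2\LL_G^{+/2}\bb_e\bb_e^\top\LL_G^{+/2}\preceq\II .
\]
By~\eqref{eq:transpose}, the same argument with $v$ in place of $u$ handles
$\ZZ_2^\top$.
\end{proof}

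We now combine these lemmas with \textsc{Round}.

\begin{theorem}[Theorem~\ref{thm:introeach} Formal]\label{thm:each}
Let $\vec G$ be an Eulerian graph with polynomially bounded weights, and let
$\eps\in(0,1)$. There is a random reweighted subgraph $\vec H$ with the same
weighted degrees and at most $\Lambda^{O(1)}n\eps^{-2}$ edges that
satisfies~\eqref{eq:eulerian} with high probability. For each fixed $\xx$, both
inequalities in~\eqref{eq:euclid} hold with high probability.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:input} to $\vec G$ and to $\rev(\vec G)$, and
Lemma~\ref{lem:energy} to $\vec G$. Let $\cS$ be the intersection of the three
subspaces. Let $\vq$ be the sum of the three vectors, with $1/m$ added to every
entry. Both the codimension of $\cS$ and $\sum_eq_e$ are $\Lambda^{O(1)}n$. Let
$\vec H$ be given by $\vs=\textsc{Round}(\cS,\vq,t)$, with $t=C\eps^{-2}\ln n$
for a large constant $C$.

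Lemma~\ref{lem:round} gives the bound on the number of edges, and applied to
$\ZZ_2$ it gives~\eqref{eq:eulerian}. If $\LL\xx=0$, then $\xx$ is constant and
$\Del(\vs)\xx=0$. Otherwise, scale $\xx$ so that $\|\LL\xx\|=1$ and apply
Lemma~\ref{lem:round} to $\vs\mapsto\Del(\vs)\xx$. This gives the first
inequality in~\eqref{eq:euclid}. By~\eqref{eq:transpose}, the second is the same
statement for $\rev(\vec G)$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:introall} Formal]\label{thm:all}
Let $\vec G$ be an Eulerian graph with polynomially bounded weights, and let
$\eps\in(0,1)$. There is a reweighted subgraph $\vec H$ with the same weighted
degrees that satisfies~\eqref{eq:eulerian}, is an $\eps$-Euclidean approximation
of $\vec G$, and has at most $\Lambda^{O(1)}n^{3/2}\eps^{-1}$ edges. If $\vec G$
is unweighted and its largest degree is at most $\kappa$ times its smallest,
then such an $\vec H$ exists with at most $\Lambda^{O(1)}\kappa n\eps^{-2}$
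edges.
\end{theorem}
\begin{proof}
If $\eps<n^{-1/2}$, both bounds exceed $n^2$ and we take $\vec H=\vec G$.
Otherwise, repeat the previous construction, this time also including the
subspaces and vectors of Lemma~\ref{lem:output} for $\vec G$ and
$\rev(\vec G)$. Now $\vq$ controls $\ZZ_1$ and $\ZZ_1^\top$, as well as the
corresponding two maps for $\rev(\vec G)$. By Lemma~\ref{lem:round}
and~\eqref{eq:transpose}, with high probability the three matrices
\[
\Del(\vs)\LL^+,\qquad\Del(\vs)^\top(\LL^\top)^+,\qquad\ZZ_2(\vs)
\]
all have norm at most $\eps$. The function $z\mapsto\min\{1,tz\}$ is
subadditive. So the bound on the number of edges is $\Lambda^{O(1)}n\eps^{-2}$
plus twice the bound in Lemma~\ref{lem:output}. Substituting
$t=C\eps^{-2}\ln n$, and using $n\eps^{-2}\le n^{3/2}\eps^{-1}$, gives both
claims.
\end{proof}

We finish with the consequences mentioned in the introduction.

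\begin{corollary}\label{cor:conseq}
Let $\vec H$ be an $\eps$-Euclidean approximation of $\vec G$, with $\eps<1$.
\begin{enumerate}
\item For every $\eta\ge0$ and every $\bb$, with $\bb\perp\one$ if $\eta=0$,
\[
\norm{(\eta\II+\LL_{\vec H})^+\bb-(\eta\II+\LL)^+\bb}
\le\frac{\eps}{1-\eps}\norm{(\eta\II+\LL)^+\bb},
\]
and the same holds for the transposed Laplacians.
\item Every singular value of $\LL$ is preserved within a factor $1\pm\eps$. If
$\LL\xx=\lambda\xx$ with $\lambda$ and $\xx$ complex, then
$\|\LL_{\vec H}\xx-\lambda\xx\|\le\eps|\lambda|\|\xx\|$.
\item If $\vec G$ is undirected, then the symmetrization $H$ of $\vec H$ is also
an $\eps$-Euclidean approximation, and
$(1-\eps)^\beta\LL^\beta\preceq\LL_H^\beta\preceq(1+\eps)^\beta\LL^\beta$ for
all $0<\beta\le2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $\Del=\LL_{\vec H}-\LL$. Then $\Del=\LL\LL^+\Del$, and
$\|\LL^+\Del\|\le\eps$ by the second inequality in~\eqref{eq:euclid}. Since
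$\yy^\top\LL\yy\ge0$, we have $\|\LL\yy\|\le\|(\eta\II+\LL)\yy\|$ for all $\yy$.
The matrices $\LL$ and $(\eta\II+\LL)^+$ commute, so
$\|(\eta\II+\LL)^+\LL\|\le1$. Thus $\BB=(\eta\II+\LL)^+\Del$ has norm at most
$\eps$, and $\eta\II+\LL_{\vec H}=(\eta\II+\LL)(\II+\BB)$. Inverting this
identity, on $\one^\perp$ if $\eta=0$, proves the first item.

The second item follows from~\eqref{eq:euclid}, by the min-max principle and by
separating real and imaginary parts. For the third, averaging the two
inequalities in~\eqref{eq:euclid} gives $\|(\LL_H-\LL)\xx\|\le\eps\|\LL\xx\|$.
This implies the case $\beta=2$, and L\"owner--Heinz gives the others.
\end{proof}

In a $d$-regular graph, the personalized PageRank vector with seed distribution
$\bb$ and restart probability $\alpha\in(0,1)$ is
$\eta(\eta\II+\LL^\top)^{-1}\bb$, where $\eta=\alpha d/(1-\alpha)$. Our
sparsifiers preserve degrees, so the first item covers all these vectors.

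\begin{corollary}\label{cor:rcdd}
Let $\MM$ be an $n\times n$ integer matrix with polynomially bounded entries and
nonnegative diagonal that is diagonally dominant in both rows and columns. There
is a random matrix $\widetilde{\MM}$ with $\Lambda^{O(1)}n\eps^{-2}$ nonzero
entries such that, for each fixed $\xx$,
$\|\widetilde{\MM}\xx-\MM\xx\|\le\eps\|\MM\xx\|$ with high probability.
\end{corollary}
\begin{proof}
We use the standard double cover, with vertices $i^+$ and $i^-$ for each index
$i$, and one extra vertex $o$. An off-diagonal entry $M_{ij}<0$ gives the edges
$(i^\pm,j^\pm)$, and an entry $M_{ij}>0$ gives the edges $(i^\pm,j^\mp)$, all of
weight $|M_{ij}|$. The edges $(i^\pm,o)$ have weight
$M_{ii}-\sum_{j\ne i}|M_{ij}|$, and the edges $(o,i^\pm)$ have weight
$M_{ii}-\sum_{j\ne i}|M_{ji}|$. Edges of weight zero are omitted. This graph is
Eulerian, and its Laplacian maps $(\xx,-\xx,0)$ to $(\MM\xx,-\MM\xx,0)$.

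Apply Theorem~\ref{thm:each} to each component, choosing $\Lambda$ and $t$
according to the total number of vertices. Let $\widetilde{\MM}\xx$ be half the
difference of the first two blocks of $\LL_{\vec H}(\xx,-\xx,0)$. With high
probability the error is at most
$2^{-1/2}\eps\|(\MM\xx,-\MM\xx,0)\|=\eps\|\MM\xx\|$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The three results of this section make up Theorem~\ref{thm:introlower}. The
first applies to arbitrary sparse matrices, not only to subgraphs.

\begin{theorem}\label{thm:bipartite}
Let $n$ be even, $n^{-1/2}\le\eps\le1/4$ and $\kappa\ge1$. There is an
unweighted undirected graph on $n$ vertices, with degrees within a factor
$\kappa$ of each other, such that every matrix $\MM$ with
$\|\MM\xx-\LL\xx\|\le\eps\|\LL\xx\|$ for all $\xx$ has
$\Omega(\min\{\kappa n\eps^{-2},n^{3/2}\eps^{-1}\})$ nonzero entries.
\end{theorem}
\begin{proof}
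Take the complete bipartite graph with sides $A$ and $B$ of sizes $a\ge b$. For
$u\in B$, let $\yy_u\in\R^A$ be row $u$ of $-\MM$ restricted to $A$. Let $T_u$
be the sum of its entries, and $N_u$ the size of its support.

For $\xx=\one_A$ we have $\LL\xx=b\one_A-a\one_B$. Hence
\[
\sum_{u\in B}(a-T_u)^2\le\eps^2(ab^2+a^2b)\le a^2b/8,
\]
and at least $b/2$ vertices $u\in B$ have $T_u\ge a/2$.

If $\xx$ is supported on $A$ and sums to zero, then $\LL\xx=b\xx$. Looking at
coordinate $u$ gives $|\ip{\yy_u}{\xx}|\le\eps b\|\xx\|$. Therefore
$\|\yy_u\|^2-T_u^2/a\le\eps^2b^2$. Since $\|\yy_u\|^2\ge T_u^2/N_u$, every $u$
with $T_u\ge a/2$ satisfies $1/N_u\le1/a+4\eps^2b^2/a^2$. So $\MM$ has at least
\[
\frac14\min\Big\{ab,\ \frac{a^2}{4\eps^2b}\Big\}
\]
nonzero entries. Now let $\kappa'=\min\{\kappa,\eps\sqrt n\}\ge1$, and take
$b=\lceil n/(\kappa'+1)\rceil$ and $a=n-b$. Then $1\le a/b\le\kappa$, and both
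terms in the minimum are $\Omega(\kappa'n\eps^{-2})$.
\end{proof}

In contrast with spectral approximation, linear size is impossible even for
regular graphs.

\begin{theorem}\label{thm:cube}
Every reweighted subgraph of the hypercube on $n$ vertices that is an
$\eps$-Euclidean approximation of it keeps at least $(1-\eps^2)n\log n$ directed
edges.
\end{theorem}
\begin{proof}
Let $\chi_j(u)=(-1)^{u_j}$, and let $\tilde w_{u,j}$ be the new weight of the
edge leaving $u$ in direction $j$. Then $\LL\chi_j=2\chi_j$ and
$(\LL_{\vec H}\chi_j)(u)=2\tilde w_{u,j}\chi_j(u)$. So
$\sum_u(\tilde w_{u,j}-1)^2\le\eps^2n$ for each of the $\log n$ directions $j$.
\end{proof}

By Theorem~\ref{thm:all} and Corollary~\ref{cor:conseq}, every regular
undirected graph has one subgraph of almost-linear size that approximates
$\LL^\beta$ for all $0<\beta\le2$. We show that this range cannot be extended.

\begin{theorem}\label{thm:powers}
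For every $\beta>2$ there are arbitrarily large unweighted regular undirected
graphs $G$ with the following property. Every undirected reweighted subgraph $H$
with $\frac78\LL_G^\beta\preceq\LL_H^\beta\preceq\frac98\LL_G^\beta$ has
$\Omega(n^{1+c})$ edges, where $c=\min\{\frac{\beta-2}{3\beta-4},\frac15\}$.
\end{theorem}
\begin{proof}
By L\"owner--Heinz, the hypothesis for $\beta$ implies the same hypothesis for
every smaller positive exponent. We may therefore assume $\beta\le3$. Let
$\alpha=\beta-2\in(0,1]$.

For an integer $h\ge1$, let $b=\lceil(36^2h^{\beta-1})^{1/\alpha}\rceil$, so
that $b\ge2h$. Take $bh+1$ disjoint cliques of size $b$. Join every two cliques
by one \emph{cross edge}, in such a way that every vertex meets exactly $h$
cross edges. The resulting graph is regular, with $n=b(bh+1)$ and
$h=\Theta(n^c)$. Its Laplacian is $\LL=b\PPi+\WW$. Here $\PPi$ projects onto the
vectors that sum to zero on every clique, and $\WW$ is the Laplacian of the
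cross edges, so $\|\WW\|\le2h$ and $\|\LL\|\le2b$.

Let $\Del=\LL_H-\LL$. The hypothesis with exponents $1$ and $\alpha$, together
with $b\PPi\preceq\LL$, gives
\begin{equation}\label{eq:powers}
\norm{\Del}\le b/4,\qquad
b^\alpha\PPi\preceq\LL^\alpha\preceq\tfrac87\LL_H^\alpha .
\end{equation}

Fix a clique with indicator vector $\yy$, and let $\vg=\PPi\WW\yy$. The vector
$\WW\yy$ is constant on this clique, and has a single nonzero entry $-1$ in each
of the other $bh$ cliques. Hence $\|\vg\|^2\le bh$. We test on
$\xx=\yy-\vg/b$, for which
\[
\LL\xx=\yy'-\WW\vg/b,\qquad\text{where }\yy'=(\II-\PPi)\WW\yy .
\]
We have $\|\yy'\|^2\le4h^2b$ and $\|\WW\vg/b\|^2\le4h^3/b$. The vector $\yy'$ is
constant on cliques, so $\yy'^\top\LL\yy'\le2h\|\yy'\|^2$. By concavity of
$z^\alpha$ it follows that
$\yy'^\top\LL^\alpha\yy'\le(2h)^\alpha\|\yy'\|^2$. Using
$h^3/b\le h^\beta b^{1-\alpha}$, we get
\[
\xx^\top\LL^\beta\xx=\|\LL^{\alpha/2}\LL\xx\|^2
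\le2(2h)^\alpha\cdot4h^2b+2(2b)^\alpha\cdot4h^3/b\le32h^\beta b .
\]
By~\eqref{eq:powers} and the hypothesis,
\[
\norm{\PPi\LL_H\xx}^2\le\tfrac87b^{-\alpha}\,\xx^\top\LL_H^\beta\xx\le42h^\beta b^{1-\alpha}.
\]
Also $\|\PPi\LL\xx\|^2\le4h^3/b\le4h^\beta b^{1-\alpha}$. Therefore
$\|\PPi\Del\xx\|\le9(h^\beta b^{1-\alpha})^{1/2}\le\sqrt{bh}/4$, by the choice
of $b$. Consequently,
\[
\norm{\PPi\Del\yy}\le\norm{\PPi\Del\xx}+\norm{\Del}\norm{\vg}/b\le\sqrt{bh}/2 .
\]

If $H$ omits the cross edge between the fixed clique and another one, then on
that other clique $\Del\yy$ has a single nonzero entry, equal to $1$. This
contributes $1-1/b\ge1/2$ to $\|\PPi\Del\yy\|^2$. So $H$ omits at most $bh/2$ of
the $bh$ cross edges at each clique, and it has at least
$nh/4=\Omega(n^{1+c})$ edges.
\end{proof}

\end{document}
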